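# A Complexity Classification of Hybrid Quantum–Classical Methods in Density Functional Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing design frameworks for hybrid quantum–classical density functional theory (HQ-DFT) record where a quantum computer enters the Kohn–Sham workflow, but not what it can achieve there. We classify the complexity of estimating the self-consistent energy per site of a large sparse Hamiltonian, for every fixed smooth local functional. The problem is in BQP if the functional is affine, PSPACE-complete if it is convex and not affine, and NEXP-complete otherwise. For every non-affine functional we also prove two unconditional quantum lower bounds. Precision $\varepsilon$ requires $\exp(\varepsilon^{-\Omega(1)})$ queries to the Hamiltonian, and precision $N^{-o(1)}$ on $N$ sites can require $N^{1-o(1)}$ queries. The non-self-consistent Harris energy needs only $\mathrm{poly}(1/\varepsilon)$ queries. Thus, for general sparse Hamiltonians, self-consistency removes the exponential savings of quantum solvers, even on fault-tolerant hardware and without density readout.

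**Index Terms.** Density Functional Theory, Quantum Computing, Self-Consistent Field, Computational Complexity, Query Complexity.

## I. Introduction

Kohn–Sham density functional theory (DFT) replaces interacting electrons by a one-particle problem whose potential depends on its own solution. A quantum computer stores an orbital on $N$ sites in $\log_2N$ qubits, so one may hope to run DFT in time polylogarithmic in $N$.

Manglani *et al.* [1] organize HQ-DFT methods by validation stage and by intervention level: Hamiltonian, solver or partitioning. They identify acceleration of the self-consistent field (SCF) calculation as an open direction, and attribute its slow progress to the need for fault tolerance. Their framework is qualitative.

Three works mark the quantitative state of solver-level methods. Ko *et al.* [2] obtain a self-consistent density with a number of queries linear in the system size, at fixed temperature and from a good initial guess. Stroeks *et al.* [3] reach polylogarithmic cost for free fermions, where there is no SCF loop. Zhao *et al.* [4] avoid density readout by using the non-self-consistent Harris functional. They also give a self-consistent scheme without readout, in which the number of wavefunction copies doubles with each step. These works leave open whether a better algorithm could make self-consistency cheap.

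We show that, for general sparse Hamiltonians, none can. After motivating the question (Section II), we state a classification by the curvature of the functional (Section III). We then prove it and derive design guidelines (Section IV), and discuss its scope (Section V).

## II. Motivation for a Complexity Classification

Two obstacles to HQ-DFT are already recognized. Neither settles the question above.

*Hardness of the exact functional:* Schuch and Verstraete [5] proved that the universal functional is QMA-hard, and that Hartree–Fock theory with an arbitrary interaction is NP-complete. Practical DFT uses one fixed, explicit functional. If it is convex, the problem is classically solvable in time polynomial in $N$, so these results do not exclude an exponential quantum speedup.

*Cost of readout:* Writing down a density takes time proportional to $N$ [2], [4]. This does not constrain an algorithm that keeps the density in superposition and returns only an energy.

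We therefore study a task that avoids both obstacles. The functional is fixed and local, and the output is one intensive quantity at inverse-polynomial precision.

## III. A Structured Classification for HQ-DFT

### A. Model

Let $h$ be a real symmetric $N\times N$ matrix with $\|h\|\le\Lambda$ and at most $s$ nonzero entries per row. It contains the hopping, the external potential and the chemical potential. For a one-particle density matrix $P$, define

$$\mathcal E(P)=\operatorname{Tr}(hP)+\sum_{x=1}^N\varphi(P_{xx}),\qquad e(h)=\frac1N\min_{0\le P\le I}\mathcal E(P).\tag{1}$$

We take $P$ real, since passing to the real part preserves the constraint and the energy. The function $\varphi$ is the local Hartree–exchange–correlation energy. This is lattice DFT in the local density approximation, the setting of the quantum-enhanced functionals of Sheridan *et al.* [6].

Throughout, $\varphi$ is fixed, Hölder continuous on $[0,1]$, twice continuously differentiable on $(0,1)$, and computable to $n$ bits in time $\mathrm{poly}(n)$. The letters $c,C$ denote positive constants that depend only on $\varphi$ and may change from line to line.

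*a) Circuit access.* An instance of $\mathrm{KS}(\varphi)$ consists of $N$ in binary, a Boolean circuit listing the nonzero dyadic entries of any row of $h$, a threshold $e_0$, and $\Lambda$ and $1/\varepsilon$ in unary. The task is to decide whether $e(h)\le e_0$ or $e(h)\ge e_0+\varepsilon$, given that one of them holds.

*b) Query access.* An oracle returns a row of $h$ and may be called in superposition. The task is to estimate $e(h)$ within $\varepsilon$ with probability at least $2/3$. This access is at least as strong as the sparse access used in [2], [3].

### B. Complexity Levels

**Theorem 1 (classification).**

1. *If $\varphi$ is affine, $\mathrm{KS}(\varphi)$ is in BQP.*
2. *If $\varphi$ is convex and not affine, $\mathrm{KS}(\varphi)$ is PSPACE-complete.*
3. *If $\varphi$ is not convex, $\mathrm{KS}(\varphi)$ is NEXP-complete.*

*Hardness holds under polynomial-time many-one reductions, with $s$ and $\Lambda$ bounded by constants.*

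**Theorem 2 (unconditional bounds).** *Let $\varphi$ be non-affine. There are constants $s,\Lambda$ for which the following hold.*

1. *For every sufficiently small $\varepsilon$ there is an $N$ with $\log N\le1/\varepsilon$ for which every quantum algorithm needs at least $\exp(\varepsilon^{-c})$ queries.*
2. *For infinitely many $N$ there is a precision $\varepsilon\ge N^{-C/\log\log N}$ at which every quantum algorithm needs at least $N^{1-C/\log\log N}$ queries.*

*Conversely, $N$ classical queries always suffice. If $\varphi$ is convex, $\exp(\varepsilon^{-C})$ classical queries suffice for small $\varepsilon$, whatever $N$ is.*

Part 1 of Theorem 1 follows from known methods [7], [8] and is included to complete the classification. To our knowledge, the two completeness results and the lower bounds are new.

## IV. Analysis of the Classification

We first show that any non-affine functional can test a sparse system of linear equations. We then build systems for which this test is hard, using the interactive proof for PSPACE [9], [10] and Shamir's secret sharing [11]. A connection between that interactive proof and exponentially large linear programs is known from work on no-signaling provers [12], [13]. Here we need systems of bounded degree whose *average* residual is inverse polynomial.

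### A. Equation Systems

A *system* is a pair $(A,b)$ with $A\in\{0,1\}^{R\times V}$ and $b\in\{0,1\}^R$. Its *size* is $S=R+V$. Its *degree* is the largest number of ones in a row or column of $A$. Its fractional and Boolean *residuals* are

$$\Delta^*=\min_{y\in[0,1]^V}\|Ay-b\|_1\ \le\ \Delta=\min_{y\in\{0,1\}^V}\|Ay-b\|_1 .$$

The system is *solvable* if $\Delta=0$. It is *succinct* if $R$, $V$ and $\|b\|_1$ are given, and polynomial-size circuits list its rows, its columns and the bits of $b$.

**Lemma 1 (degree reduction).** *A system of degree at most $K$ and size $S$ can be converted to one of degree at most 3 and size at most $5KS$. Solvability is preserved, and each residual decreases by at most a factor $K$. The new matrix depends only on $A$, and the new right-hand side consists of $b$ and ones. Succinctness is preserved if $K$ is polynomial.*

*Proof.* Replace $y_j$ by copies $y_{j,1},\dots,y_{j,K}$, linked by

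$$y_{j,l}+\bar y_{j,l}=1\quad(l\le K),\qquad \bar y_{j,l}+y_{j,l+1}=1\quad(l<K).$$

Use the $l$-th copy for the $l$-th occurrence of $y_j$. Replace each equation $x_1+\dots+x_K=b_i$ by

$$u_{l-1}+x_l+\bar u_l=1,\qquad \bar u_l+u_l=1\quad(1\le l\le K),\qquad u_K=b_i,$$

where $u_0$ and any absent $x_l$ are omitted. A Boolean solution extends to the new system because its partial sums are 0 or 1.

Conversely, given any assignment to the new system, put $y_j=y_{j,1}$. By telescoping, the residual of an original equation is at most the total residual of its own chain and the chains of its variables. Each chain is counted at most $K$ times. ∎

### B. Embedding Equations in a Kohn–Sham Problem

The embeddings use $h$ to fill some orbitals, empty others and leave the rest free. Let $\Pi_f+\Pi_e+\Pi_0=I$ be the corresponding orthogonal projectors. For $0\le P\le I$, put

$$D=\operatorname{Tr}(\Pi_eP)+\operatorname{Tr}(\Pi_f(I-P)),\qquad P'=\Pi_f+\Pi_0P\Pi_0 .$$

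Then $0\le P'\le I$, and

$$\|P-P'\|_F^2\le2D.\tag{2}$$

To see this, let $Y=P-P'$. We have $Y\Pi_e=P\Pi_e$ and $Y\Pi_f=(P-I)\Pi_f$. The inequalities $P^2\le P$ and $(I-P)^2\le I-P$ give $\|Y(I-\Pi_0)\|_F^2\le D$. Since $\Pi_0Y\Pi_0=0$, we also have $\|Y\Pi_0\|_F\le\|(I-\Pi_0)Y\|_F\le\sqrt D$.

Sites are grouped into *clusters* of $M$ sites, where $M$ is a power of two. The *modes* of a cluster are the $M$ vectors of its normalized Hadamard basis. Each mode has density $1/M$ at every site of its cluster.

**Lemma 2 (embedding).** *Let $\varphi$ be non-affine and $0<\gamma\le1$. Every system of degree at most 3 yields a Hamiltonian $h$ with $V\le N\le CS$ and $s,\Lambda\le C$, and a threshold $e_0$, such that:*

- *if the system is solvable, then $e(h)\le e_0$;*
- *if $\varphi$ is convex and $\Delta^*\ge\gamma S$, then $e(h)\ge e_0+c\gamma^3$;*
- *if $\varphi$ is not convex and $\Delta\ge\gamma S$, then $e(h)\ge e_0+c\gamma^3$.*

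*The threshold depends only on $R,V,\|b\|_1$ and $\gamma$. Each row of $h$ depends on at most three bits of $b$. For a succinct system, $e_0$ and a circuit for $h$ are computable in time polynomial in its description length and $1/\gamma$.*

*Proof.* We construct $h$ with real entries that are efficiently computable to any precision. Rounding the nonzero entries symmetrically to precision $\delta$ changes $e(h)$ by at most $s\delta$. We can therefore round $h$ and $e_0$ at the end, at the cost of a smaller $c$.

*a) Convex functionals.* Choose a dyadic $\rho\in(0,1)$ with $\varphi''(\rho)>0$, and let $\nu+\mu t$ be the tangent to $\varphi$ there. The quotient $(\varphi(t)-\nu-\mu t)/(t-\rho)^2$ extends to a positive continuous function on $[0,1]$. Hence, for some $\kappa>0$,

$$\varphi(t)\ge\nu+\mu t+\kappa(t-\rho)^2,\tag{3}$$

with equality at $t=\rho$. Fix $M$ such that $M\rho$ is an integer in $[4,M-4]$.

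Give each equation $i$ an equation cluster and a reservoir cluster. Give each variable $j$ a reservoir cluster. Thus $N=M(2R+V)$.

In equation cluster $i$, reserve three modes for its variables, writing $|i,j\rangle$ for the mode of variable $j$. Call a fourth mode $|i,*\rangle$. Write $|i\rangle_{\rm r}$ and $|j\rangle_{\rm r}$ for the first modes of the reservoirs. If variable $j$ occurs in $k_j\le3$ equations, define

$$z_j=\tfrac12\sum_{i:A_{ij}=1}|i,j\rangle+\sqrt{1-k_j/4}\,|j\rangle_{\rm r},\qquad f_i=\sqrt{1-b_i/4}\,|i,*\rangle+\tfrac{b_i}2|i\rangle_{\rm r}.$$

Let $\Pi_f$ project onto the $f_i$ and $M\rho-1$ further unreserved modes of each equation cluster. Let $\Pi_0$ project onto the $z_j$ and all reservoir modes other than the first ones. These vectors are orthonormal. Put

$$h=\Pi_e-\Pi_f-\mu I=(1-\mu)I-\Pi_0-2\Pi_f .$$

A row of $h$ meets at most 11 clusters and depends on at most one bit of $b$. With $E_0=\nu N-M\rho R$, inequality (3) gives

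$$\mathcal E(P)\ge E_0+D+\kappa\sum_x(P_{xx}-\rho)^2.\tag{4}$$

Suppose $Ay=b$ with $y$ Boolean. Fill the range of $\Pi_f$ and give $z_j$ occupation $y_j$. Equation cluster $i$ then holds charge

$$(M\rho-1)+(1-b_i/4)+(Ay)_i/4=M\rho .$$

Each reservoir holds charge at most 1, and its other $M-1$ modes can be occupied equally to bring this to $M\rho$. Every occupied vector has constant modulus on each cluster. So $P_{xx}=\rho$ for all $x$, while $D=0$, and $\mathcal E(P)=E_0$.

For an arbitrary $P$, put $y_j=z_j^TPz_j\in[0,1]$. Distinct $z_j$ use distinct modes, so $P'$ has charge $M\rho+(Ay-b)_i/4$ in equation cluster $i$. By (2), (4) and the Cauchy–Schwarz inequality,

$$\frac{\Delta^*}4\le\sum_x|P'_{xx}-\rho|\le\sqrt N\Big(\sqrt{2D}+\Big[\sum_x(P_{xx}-\rho)^2\Big]^{1/2}\Big)\le\sqrt{N(2+\kappa^{-1})(\mathcal E(P)-E_0)} .$$

Taking $e_0=E_0/N$ gives a gap of at least $c\gamma^2\ge c\gamma^3$.

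*b) Non-convex functionals.* We use a second-order hopping mechanism analogous to superexchange [14], [5]. Choose $M$ and an integer $n_0$ such that $J=[n_0/M,(n_0+1)/M]$ lies in $(0,1)$ and $\varphi''<0$ on $J$. Define

$$\psi(y)=M\varphi\big((n_0+y)/M\big)-\nu-\mu y,$$

with $\nu,\mu$ now chosen so that $\psi(0)=\psi(1)=0$. The function $\psi$ is strictly concave. Put $\kappa_0=\psi'(0)>0$, $\kappa_1=-\psi'(1)>0$ and $\kappa=\kappa_0+\kappa_1$.

Let $G=A^TA$. For a small parameter $\tau>0$, define $W=\tau B+\tau^2\operatorname{diag}(u)$, where

$$B_{jj}=0,\qquad B_{jk}=\sqrt{\kappa G_{jk}}\quad(j\ne k),\qquad u_j=\sum_kG_{jk}-2(A^Tb)_j .$$

The entries of $B$ and $u$ are bounded, and $B$ has at most six nonzero entries per row. For Boolean $\sigma$, the identity $[\sigma_j\ne\sigma_k]=\sigma_j+\sigma_k-2\sigma_j\sigma_k$ gives

$$\mathcal I(\sigma):=u\cdot\sigma-\sum_{j<k}G_{jk}[\sigma_j\ne\sigma_k]=\|A\sigma-b\|_2^2-\|b\|_1.\tag{5}$$

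Give each variable $j$ one cluster, so $N=MV$. Its first mode $z_j$ is free, $n_0$ further modes are filled, and the rest are empty. Let $Z$ have columns $z_j$, and put

$$h=\lambda(\Pi_e-\Pi_f)+Z(W-\mu I)Z^T .$$

A row in cluster $j$ depends on $b$ only through $u_j$, hence on at most three bits.

We first reduce to the free modes. The density of $P'$ is constant on each cluster and lies in $J$. For $t'\in J$ and $t\in[0,1]$,

$$\varphi(t)\ge\varphi(t')+\varphi'(t')(t-t')-C(t-t')^2 .$$

The absolute differences between the cluster charges of $P$ and $P'$ sum to at most $D$. Together with (2), this gives

$$\mathcal E(P)-\mathcal E(P')\ge\big(\lambda-\max_J|\varphi'|-2C\big)D .$$

Fix a constant $\lambda$ that makes the bracket nonnegative. Then, exactly,

$$Ne(h)=(\nu-\lambda n_0)V+\min_{0\le Q\le I}\mathcal F(Q),\qquad\mathcal F(Q)=\operatorname{Tr}(WQ)+\sum_j\psi(Q_{jj}).$$

We claim that, for all sufficiently small $\tau$,

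$$\Big|\min_Q\mathcal F(Q)-\tau^2\min_\sigma\mathcal I(\sigma)\Big|\le C\tau^3V.\tag{6}$$

For the upper bound, fix $\sigma$. The matrix $X_{jk}=B_{jk}(\sigma_j-\sigma_k)/\kappa$ is antisymmetric and has bounded norm. The projector $Q=e^{\tau X}\operatorname{diag}(\sigma)e^{-\tau X}$ satisfies

$$Q_{jk}=-\frac{\tau B_{jk}}\kappa[\sigma_j\ne\sigma_k]+O(\tau^2)\quad(j\ne k),\qquad|Q_{jj}-\sigma_j|=\tau^2\sum_kX_{jk}^2+O(\tau^3).$$

At second order, each pair with $\sigma_j\ne\sigma_k$ contributes $-2\tau^2G_{jk}$ through the hopping and $+\tau^2G_{jk}$ through $\psi$. Hence $\mathcal F(Q)=\tau^2\mathcal I(\sigma)+O(\tau^3V)$.

For the lower bound, fix $Q$. Let $\sigma_j$ be an integer nearest to $Q_{jj}$, and put $\delta_j=|Q_{jj}-\sigma_j|$. We use three facts:

- $\sum_{k\ne j}Q_{jk}^2\le\delta_j$, because $Q^2\le Q$.
- $|Q_{jk}|\le(\delta_j+\delta_k)/2$ if $j\neq k$ and $\sigma_j=\sigma_k$, by positivity of $Q$ or $I-Q$.
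- $\psi(Q_{jj})\ge\max\{c\delta_j,\ \kappa_{\sigma_j}\delta_j-C\delta_j^2\}$, by concavity and Taylor's theorem.

Replacing $\tau^2u_jQ_{jj}$ by $\tau^2u_j\sigma_j$ causes an error of at most $C\tau^2\delta_j$.

Call $j$ *bad* if $\delta_j>\tau$, and *good* otherwise. The hopping terms at a bad $j$ have total magnitude at most $C\tau\sqrt{\delta_j}\le C\sqrt\tau\,\delta_j$. For small $\tau$, the term $\psi(Q_{jj})\ge c\delta_j$ absorbs both them and the replacement error.

At a good $j$, the term $\psi(Q_{jj})$ absorbs the replacement error and the share $C\tau\delta_j$ of the hopping to good $k$ with $\sigma_k=\sigma_j$. What remains is at least

$$(\kappa_{\sigma_j}-C\tau)\delta_j\ge(\kappa_{\sigma_j}-C\tau)\sum_{k\ne j}Q_{jk}^2 .$$

Each good pair with $\sigma_j\ne\sigma_k$ therefore contributes at least

$$2\tau B_{jk}Q_{jk}+(\kappa-2C\tau)Q_{jk}^2\ge-\tau^2G_{jk}\,(1+O(\tau)).$$

Pairs containing a bad index only lower $\mathcal I(\sigma)$. Summing gives $\mathcal F(Q)\ge\tau^2\mathcal I(\sigma)-C\tau^3V$, which proves (6).

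Finally, $\|A\sigma-b\|_2^2\ge\|A\sigma-b\|_1$, because the vector is integral. By (5) and (6), the total energies in the two cases are separated by at least $\tau^2\gamma S-2C\tau^3S$. Taking $\tau$ to be a small constant multiple of $\gamma$ completes the proof. ∎

### C. Hard Systems from Polynomial Trees

Let $q$ be prime, $T=\mathbb F_q\setminus\{0\}$, $m=q-1$ and $1\le d<m$. Let $\mathcal P$ be the set of univariate polynomials over $\mathbb F_q$ of degree at most $d$.

A *polynomial tree* of depth $L$ assigns to each word $r\in T^i$, $0\le i<L$, a polynomial $p_r\in\mathcal P$ and a map $G_r:\mathcal P\to\mathbb F_q$. These must satisfy

$$G_{rt}(p_{rt})=p_r(t)\qquad(t\in T,\ |r|<L-1).$$

Its *leaves* are the values $f(rt)=p_r(t)$ with $|r|=L-1$. Its *root value* is $G_\emptyset(p_\emptyset)$.

**Lemma 3.** *A polynomial tree yields a system of degree at most $q^{d+2}$ and size at most $Lm^Lq^{d+2}$. The system is solvable if the root value is 1, and otherwise $\Delta^*\ge(m-d)^L$. The matrix depends only on the maps $G_r$. Each bit of $b$ depends on at most one leaf, and $\|b\|_1$ is independent of the leaves.*

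*Proof.* We give every level $m^L$ nodes, so that all levels have equal weight. Introduce variables $y_{i,w,p}$ for $0\le i<L$, $w\in T^L$ and $p\in\mathcal P$. At level $i$, let $r$ be the first $i$ letters of $w$, and let $w^t$ be $w$ with letter $i+1$ replaced by $t$. For all $w$, $t\in T$ and $a\in\mathbb F_q$, impose

$$\sum_py_{i,w,p}=1,\tag{7}$$

$$\sum_{p:\,p(t)=a}y_{i,w,p}+\sum_{p:\,G_{rt}(p)\ne a}y_{i+1,w^t,p}=1\qquad(i<L-1),\tag{8}$$

$$\sum_{p:\,p(t)=a}y_{i,w,p}=[f(rt)=a]\qquad(i=L-1),\tag{9}$$

$$\sum_{p:\,G_\emptyset(p)=1}y_{0,w,p}=1.\tag{10}$$

A row has at most $2q^{d+1}$ ones, and a column has at most $2+mq\le q^2$. There are $Lm^Lq^{d+1}$ variables and at most $Lm^Lq^2$ equations. In (9), exactly one $a$ gives right-hand side 1. If the root value is 1, then $y_{i,w,p}=[p=p_r]$ is a solution.

Suppose the root value is not 1, and let $y$ have entries in $[0,1]$. Define the weight on false claims by

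$$F_{i,w}=\sum_{p:\,G_r(p)\ne G_r(p_r)}y_{i,w,p},\qquad F_{L,w}=0,\qquad F_i=\sum_wF_{i,w}.$$

Take (8) or (9) with $a=p_r(t)$, and subtract it from (7). This gives

$$F_{i+1,w^t}\ge\sum_{p:\,p(t)\ne p_r(t)}y_{i,w,p}-\eta_{i,w,t},$$

where $\eta_{i,w,t}$ is the sum of the absolute residuals of those two equations.

Every $p$ counted in $F_{i,w}$ differs from $p_r$, so it disagrees with $p_r$ at no fewer than $m-d$ points of $T$. Average over $t$ and sum over $w$. Each word arises as $w^t$ exactly $m$ times, so

$$F_{i+1}\ge(1-d/m)F_i-\eta_i,$$

where $\eta_i$ is the total absolute residual of (7)–(9) at level $i$. Equation (10) gives $F_0\ge m^L-\eta$, where $\eta$ is its total absolute residual. Since $F_L=0$, we conclude that $\eta+\sum_i\eta_i\ge(m-d)^L$. ∎

Combining Lemmas 1–3, for any non-affine $\varphi$ the energy $e(h)$ reveals whether the root value is 1. The gap is $c\gamma^3$, where

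$$\gamma=\frac{(1-d/m)^L}{5Lq^{3d+6}},\qquad m^L\le N\le CLm^Lq^{2d+4}.\tag{11}$$

Each row of $h$ depends on at most three leaves.

### D. Lower Bounds

*a) PSPACE-hardness.* Start from a quantified formula $Q_1x_1\cdots Q_nx_n\,\Phi$, with $\Phi$ in conjunctive normal form. We may assume that each variable occurs at most three times in $\Phi$. To arrange this, replace its occurrences by innermost existential copies, tied to it by a cycle of implications. The usual arithmetization $\hat\Phi$ then has degree at most 3 in each variable.

Following Shen [10], define the operators

$$\forall_xg=g|_{x=0}\,g|_{x=1},\qquad\exists_xg=1-(1-g|_{x=0})(1-g|_{x=1}),\qquad\mathsf R_xg=(1-x)g|_{x=0}+x\,g|_{x=1}.$$

The truth value of the formula is

$$Q_1\mathsf R_1\;Q_2\mathsf R_1\mathsf R_2\cdots Q_n\mathsf R_1\cdots\mathsf R_n\,\hat\Phi .$$

Let $L=O(n^2)$ be the number of operators, and let $g_i$ be the polynomial obtained by deleting the first $i$ of them. Each quantifier acts on a multilinear polynomial, so every $g_i$ has degree at most 3 in each variable.

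A word $r\in T^i$ assigns values to the free variables of $g_i$. Its $l$-th letter is assigned to the variable of the $l$-th operator, overwriting any earlier value.

Let $x$ be the variable of operator $i+1$. Define $p_r$ to be $g_{i+1}$ as a polynomial in $x$, with the other variables set by $r$. Define $G_r(p)$ by applying operator $i+1$ to $p$, and evaluating at the current value of $x$ if the operator is $\mathsf R_x$. Then

$$G_r(p_r)=g_i(r),\qquad p_r(t)=g_{i+1}(rt).$$

This is a polynomial tree with $d=3$. Its root value is the truth value, and its leaves are values of $\hat\Phi$.

Choose a prime $q$ with $6L<q\le12L$. The maps $G_r$ and the leaves are computable in polynomial time, so the system is succinct. Also $(1-3/m)^L\ge1/2$, so (11) gives $\gamma\ge1/\mathrm{poly}(n)$. This proves the hardness in Theorem 1(2). ∎

*b) Quantum query bounds.* Take $G_r(p)=p(0)$, and share a secret $\sigma\in\mathbb F_q$ recursively. That is, choose $p_\emptyset$ uniformly subject to $p_\emptyset(0)=\sigma$. Then choose each $p_{rt}$ uniformly and independently subject to $p_{rt}(0)=p_r(t)$.

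We claim that any set of fewer than $(d+1)^L$ leaves has a joint distribution independent of $\sigma$. For $L=0$ the set is empty. For $L\ge1$, call a child of the root *heavy* if its subtree contains at least $(d+1)^{L-1}$ of the chosen leaves. At most $d$ children are heavy. By interpolation, their shares $p_\emptyset(t)$ are jointly uniform for every $\sigma$. Given all shares, the subtrees are independent. By induction, the chosen leaves in each remaining subtree have a distribution independent of its share. The claim follows.

We now apply the polynomial method [15]. After $k$ queries, each amplitude of a quantum algorithm is a sum of products of $k$ functions of single rows of $h$. Its acceptance probability is therefore a sum of functions, each depending on at most $6k$ leaves.

If $6k<(d+1)^L$, the mean acceptance probability is the same for $\sigma=0$ and $\sigma=1$. An estimate of $e(h)$ within one third of the gap distinguishes these cases, because they share the threshold $e_0$. Such an estimate therefore requires

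$$k\ge(d+1)^L/6.\tag{12}$$

For Theorem 2(1), take $d=1$ and a prime $q$ with $2L<q\le4L$. Then $\gamma\ge L^{-C}$, $\log N=O(L\log L)$ and $k\ge2^L/6$. Choose $L$ to be a sufficiently small power of $1/\varepsilon$.

For Theorem 2(2), take a large prime $q$, $d=m/2$ and $L=q^2$. By (11) and (12),

$$\log N=(1+o(1))L\log q,\qquad1/\gamma\le2^{CL},\qquad k\ge N2^{-CL}.$$

Since $L=O(\log N/\log\log N)$, this is the stated bound. ∎

*c) NEXP-hardness.* We use the following theorem of Ben-Sasson and Viola [16]. For every language in NEXP, one can compute from an input, in polynomial time, maps $q_1,\dots,q_t$ from $\{0,1\}^\ell$ to bit strings and a 3-CNF formula $\Psi$ such that:

- Each output bit of each $q_i$ is an input bit, its negation, or a constant.
- For a yes-instance, some Boolean function $\pi$ satisfies $\Psi(\pi(q_1(z)),\dots,\pi(q_t(z)))$ for all $z$.
- For a no-instance, every $\pi$ fails on at least a fixed positive fraction of the $z$.

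Each fiber $q_i^{-1}(a)$ is empty or a subcube whose free coordinates are those that $q_i$ does not read. For each address $a$, call its first largest fiber *leading*. Introduce Boolean variables $\xi_{z,i}$ and three kinds of constraint:

1. The clauses of $\Psi(\xi_{z,1},\dots,\xi_{z,t})$, for each $z$.
2. $\xi_{z,i}=\xi_{z',i}$, whenever $z,z'$ differ in a single coordinate not read by $q_i$.
3. $\xi_{z,i}=\xi_{z^*,i^*}$, where $i^*$ indexes the leading fiber of $q_i(z)$, and $z^*$ has the same lexicographic rank there as $z$ has in its own fiber.

Each variable lies in polynomially many constraints, which can be listed in polynomial time. For a yes-instance, $\xi_{z,i}=\pi(q_i(z))$ satisfies them all.

Conversely, suppose $\xi$ violates $v$ constraints. Let $\pi(a)$ be the majority value on the leading fiber of $a$. Call $(z,i)$ *deviant* if $\xi_{z,i}\ne\pi(q_i(z))$.

A set containing at most half of a hypercube has at least as many boundary edges as vertices. Hence the leading fibers contain at most $v$ deviant pairs in total. Every deviant pair either violates its constraint of the third kind or is matched to a deviant leading pair, which has at most $t$ partners. So there are at most $(t+1)v$ deviant pairs, and $\pi$ fails on at most $(t+2)v$ strings $z$. For a no-instance this forces $v=\Omega(2^\ell/t)$.

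To obtain a system, give each constraint one indicator variable per satisfying assignment, and require the indicators to sum to 1. For each variable $\xi$ of the constraint, require that $\xi$ plus the indicators of the assignments with $\xi=0$ equals 1. Repeat equations and add unused variables so that every constraint has exactly four equations and eight indicators.

A violated constraint now forces a violated equation. The system is succinct, has polynomial degree, and is either solvable or has $\Delta\ge S/\mathrm{poly}$. Lemmas 1 and 2 give the hardness in Theorem 1(3). ∎

### E. Upper Bounds

*a) Convex functionals.* We use SCF iteration with decreasing linear mixing. This is the Frank–Wolfe method with an inexact linear step [17]. Related convex mixing of density matrices appears in [18].

Put $\delta=\varepsilon/20$. By Hölder continuity, a Bernstein polynomial $\tilde\varphi$ of degree $\mathrm{poly}(1/\delta)$ is within $\delta$ of $\varphi$. It is convex, and $|\tilde\varphi'|,|\tilde\varphi''|\le\Gamma$ on $[0,1]$ for an integer $\Gamma=\mathrm{poly}(1/\delta)$.

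Put $\omega=\Lambda+\Gamma+1$ and $n=\lceil(\omega/\delta)^2\rceil$. Let $\theta(x)$ be the probability that the average of $n$ independent $\pm\omega$ variables of mean $x$ is negative. This is a polynomial of degree at most $n$. The average has mean absolute deviation at most $\delta$, so Markov's inequality gives

$$0\le\theta(x)\le1,\qquad0\le x\theta(x)-\min(x,0)\le\delta\qquad(|x|\le\omega).\tag{13}$$

Start from $P_0=0$. Let $v_k(x)$ approximate $\tilde\varphi'((P_k)_{xx})$ within $\delta$, computed deterministically on a fixed dyadic grid. Set

$$H_k=h+\operatorname{diag}(v_k),\qquad P_{k+1}=(1-\alpha_k)P_k+\alpha_k\theta(H_k),\qquad\alpha_k=\frac2{k+2}.$$

By (13), $\theta(H_k)$ minimizes $\operatorname{Tr}(H_kP)$ over $0\le P\le I$ up to $\delta N$. It therefore minimizes the exact linearization at $P_k$ up to $2\delta N$. Let $\epsilon_k$ be the excess energy per site of $P_k$ for the functional $\tilde\varphi$. Convexity and Taylor's theorem give

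$$\epsilon_{k+1}\le(1-\alpha_k)\epsilon_k+2\delta\alpha_k+\Gamma\alpha_k^2/2 .$$

By induction, $\epsilon_k\le2\delta+2\Gamma/(k+2)$ for $k\ge1$. After $k_*=\lceil2\Gamma/\delta\rceil$ steps, $\mathcal E(P_{k_*})/N$ is within $5\delta$ of $e(h)$.

An entry of $P_k$ is a weighted sum over $l<k$ and over walks of length at most $n$. Each summand is a product of entries of $h$ and values of $v_l$, and has polynomially many bits. Enumerate the walks and recompute each $v_l(x)$ when needed. The recursion has depth $k_*$ and uses polynomial space per level. Summing over the sites places $\mathrm{KS}(\varphi)$ in PSPACE.

The energy $(hP_{k_*})_{xx}+\varphi((P_{k_*})_{xx})$ of site $x$ is bounded by $\Lambda+\max|\varphi|$. It depends only on rows within graph distance $k_*n+1$ of $x$. Sampling sites therefore gives a classical algorithm with $(s+1)^{\mathrm{poly}(\Lambda/\varepsilon)}$ queries. Since $N$ queries reveal all of $h$, this completes Theorem 2.

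*b) Arbitrary functionals.* Move a minimizer slightly towards $I/2$ and round its entries to polynomially many bits. The result is still feasible and changes the energy per site by less than $\varepsilon/3$. It can be guessed and checked in exponential time, so $\mathrm{KS}(\varphi)$ is in NEXP.

*c) Affine functionals.* If $\varphi(t)=\nu+\mu t$, then $e(h)=\nu+N^{-1}\operatorname{Tr}\min(h+\mu I,0)$. By (13), it suffices to estimate the normalized trace of a bounded polynomial in $h$. Quantum singular value transformation [8] and Hadamard tests at random sites do this in polynomial time, with $\mathrm{poly}(s,\Lambda,1/\varepsilon)$ queries. This completes Theorem 1. ∎

The Harris functional replaces $\varphi$ at each site by its tangent at a trial density. The last argument therefore covers it too, provided the trial potential is bounded and efficiently computable.

### F. Design Guidelines

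Table I summarizes the results. The lower bounds hold for all algorithms, and hence for every intervention level of [1].

**Table I.** Cost of the energy per site at constant sparsity and norm.

| Functional | Example | Complexity | Worst-case quantum queries |
|---|---|---|---|
| Affine or linearized | Tight binding, Harris | In BQP | $\mathrm{poly}(1/\varepsilon)$ |
| Convex, not affine | On-site Hartree, $Ut^2/2$ with $U>0$ | PSPACE-complete | $\exp(\varepsilon^{-\Theta(1)})$ |
| Not convex | With Dirac-type exchange, $Ut^2/2-c_xt^{4/3}$ with $c_x>0$ | NEXP-complete | At least $\exp(\varepsilon^{-c})$ |

*Solver level.* For convex functionals, polynomially many mixing steps suffice, and each step is easy for a quantum computer once its input potential is available. Theorem 2 shows that the steps cannot be composed at polynomial cost. No method that treats $h$ as a general sparse matrix can therefore eliminate an exponential overhead such as that in [4]. By Theorem 2(2), nearly linear dependence on $N$ can be necessary even when no density is read out.

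*Hamiltonian level.* Theorem 1 applies equally to a local functional fitted to quantum data. Its hardness proofs use smoothness on only one interval, so kinks elsewhere do not affect them. A fit that introduces negative curvature changes the worst-case complexity from PSPACE to NEXP.

*Partitioning level.* Geometry can remove the hardness, by the standard divide-and-conquer argument [19]. On a three-dimensional nearest-neighbor grid, cutting the bonds between boxes of side $\ell$ changes $e(h)$ by $O(\Lambda/\ell)$. For convex $\varphi$, one can then sample boxes and solve them classically in time $\mathrm{poly}(\Lambda/\varepsilon)$, apart from the cost of accessing $h$.

**Key Insight:** For a convex non-affine functional, the energy per site is classically easy on a grid and exponentially hard for quantum computers on general sparse graphs. An efficient quantum algorithm with exponential advantage needs structure between these two extremes.

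## V. Scope and Implementation Considerations

*a) Robustness.* The lower bounds hold for every fixed $U>0$ in $\varphi(t)=Ut^2/2$. In this case one may take $\rho=1/2$, $M=8$ and $s=88$.

They also hold at any temperature below a small constant multiple of $\varepsilon$, because the entropy per site is at most $\ln2$.

Known arguments for the power of nonlinear quantum dynamics use the rapid separation of nearby states [20]. The hardness here does not come from an unstable density. For $\varphi(t)=Ut^2/2$, adding the optimality conditions for two external potentials $v,v'$ shows that their densities satisfy $\|n-n'\|_2\le\|v-v'\|_2/U$.

*b) Limitations.*

- The results are worst-case statements. The hard Hamiltonians live on constructed sparse graphs and do not represent three-dimensional materials.
- The model is local and grand canonical. It has no long-range Hartree term or exact exchange.
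- The results do not exclude polynomial speedups. They also do not exclude efficient algorithms at fixed temperature, or under a promise that the SCF map is a strong contraction.
- The exponents $c$ and $C$ in the bounds $\exp(\varepsilon^{-c})$ and $\exp(\varepsilon^{-C})$ are not matched.

## VI. Conclusion

The intervention levels of [1] describe where quantum resources enter a DFT calculation. We have shown that, for sparse lattice models, the curvature of the functional determines the worst-case complexity at all of these levels. Affine functionals admit efficient quantum algorithms, other convex functionals give PSPACE-complete problems, and non-convex functionals give NEXP-complete problems.

The query bounds need no complexity assumption. On the same Hamiltonians and at the same precision, the Harris energy takes $N^{o(1)}$ quantum queries while the self-consistent energy takes $N^{1-o(1)}$. Fault tolerance and reduced readout are therefore not sufficient for exponentially accelerated SCF calculations. Such algorithms must also use structure of the material beyond sparsity.

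## References

[1] N. Manglani, S. K. Maity, S. Sharma, S. Phulare, and S. Wandhekar, "A systems design framework for hybrid quantum–classical methods in density functional theory," arXiv:2605.15979, 2026.

[2] T. Ko, X. Li, and C. Wang, "Implementation of the density-functional theory on quantum computers with linear scaling with respect to the number of atoms," arXiv:2307.07067, 2023.

[3] M. Stroeks, D. Lenterman, B. M. Terhal, and Y. Herasymenko, "Solving free fermion problems on a quantum computer," arXiv:2409.04550, 2024.

[4] Y. Zhao *et al.*, "Quantum algorithms for density functional theory with minimal readout," arXiv:2605.29774, 2026.

[5] N. Schuch and F. Verstraete, "Computational complexity of interacting electrons and fundamental limitations of density functional theory," *Nature Physics*, vol. 5, p. 732, 2009.

[6] E. Sheridan, L. Mineh, R. A. Santos, and T. Cubitt, "Enhancing density functional theory using the variational quantum eigensolver," arXiv:2402.18534, 2024.

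[7] C. Cade and A. Montanaro, "The quantum complexity of computing Schatten $p$-norms," arXiv:1706.09279, 2017.

[8] A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, "Quantum singular value transformation and beyond," in *Proc. STOC*, 2019.

[9] A. Shamir, "IP = PSPACE," *J. ACM*, vol. 39, p. 869, 1992.

[10] A. Shen, "IP = PSPACE: simplified proof," *J. ACM*, vol. 39, p. 878, 1992.

[11] A. Shamir, "How to share a secret," *Commun. ACM*, vol. 22, p. 612, 1979.

[12] T. Ito, H. Kobayashi, and K. Matsumoto, "Oracularization and two-prover one-round interactive proofs against nonlocal strategies," in *Proc. CCC*, 2009.

[13] T. Ito, "Polynomial-space approximation of no-signaling provers," arXiv:0908.2363, 2009.

[14] P. W. Anderson, "New approach to the theory of superexchange interactions," *Phys. Rev.*, vol. 115, p. 2, 1959.

[15] R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf, "Quantum lower bounds by polynomials," *J. ACM*, vol. 48, p. 778, 2001.

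[16] E. Ben-Sasson and E. Viola, "Short PCPs with projection queries," in *Proc. ICALP*, 2014; ECCC TR14-017.

[17] M. Jaggi, "Revisiting Frank–Wolfe: projection-free sparse convex optimization," in *Proc. ICML*, 2013.

[18] E. Cancès and C. Le Bris, "Can we outperform the DIIS approach for electronic structure calculations?" *Int. J. Quantum Chem.*, vol. 79, p. 82, 2000.

[19] W. Yang, "Direct calculation of electron density in density-functional theory," *Phys. Rev. Lett.*, vol. 66, p. 1438, 1991.

[20] A. M. Childs and J. Young, "Optimal state discrimination and unstructured search in nonlinear quantum mechanics," *Phys. Rev. A*, vol. 93, 022314, 2016.
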